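# Compression at a fixed bin size measures attractor dimension and detects weak synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of an attractor is defined by a limit of vanishing scales, whereas a recorded time series has a fixed resolution. We prove that a single binned scalar series can nevertheless determine the dimension exactly. Our statistic measures how often a compression dictionary built for one context fails when it is used for another. It gives a strongly consistent estimator of the information dimension at any sufficiently small, fixed bin size. The result holds for typical observables of hyperbolic attractors with a Lipschitz unstable direction, which include all hyperbolic attractors of surfaces. The estimator yields the optimal embedding dimension and separates absent, weak and strong generalized synchronization.

## I. Introduction

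The state of a nonlinear system can often be reconstructed from delayed values of one measured variable [1,2]. The number of delays required is set by the Hausdorff dimension $d$ of the invariant measure. For an injective Lipschitz map of a compact set, an ergodic measure and a prevalent observable, the map to $m$ delays is injective on a set of full measure if $m>d$, and on no such set if $m<d$ [3,4]. For non-integer $d$, the optimal embedding dimension is therefore $\lfloor d\rfloor+1$.

The usual estimators rely on correlation sums [5] or false nearest neighbours [6]. Śpiewak recently proved that, for rapidly mixing systems on a manifold $M$ and a large tolerance, the latter method returns a value between $d$ and $\dim M+1$ [7]. These methods examine arbitrarily small distances between delay vectors, which do not exist once the signal is binned. Block entropies of binned data approach $d$ as the bin size tends to zero, but are in general biased at a fixed bin size. Rigorous inference from quantized orbits has been studied for known families of models [8].

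D'Andrea and De Domenico proposed to find the embedding dimension by binning the delay vectors and estimating their entropy rate with a Lempel–Ziv compressor [9]. They reported numerically that this also reveals weak synchronization. However, the binned delay vectors are an invertible recoding of the binned scalar series, so their entropy rate is the same for every embedding dimension and delay. The effect seen in [9] must come from the finite record length. This leaves open whether a long record at fixed bin size determines the dimension at all.

In this paper we show that it does. A long context of past symbols confines the orbit to a thin neighbourhood of one unstable manifold. Two such manifolds at distance $\sigma$ cross a bin edge at places that differ by order $\sigma$. Hence a fraction of order $\sigma$ of the continuations of one context can never follow the other. Word frequencies thus measure distances far below the bin size. To our knowledge, this gives the first model-free estimator proved to converge to the exact dimension from data of fixed resolution.

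The closest earlier idea we know is the heuristic link, due to D'Alessandro and Politi, between the growth of forbidden words and the metric invariants of two-dimensional maps [10]. Related work concerns misplaced partitions [11], the growth of follower sets [12] and the dimension of predictive states of hidden Markov processes [13]. We borrow escape events from context-based compression [14] and pointer costs from Ziv and Lempel [15].

## II. Low-dimensional chaotic systems

### A. Estimator and main result

Let $\Lambda$ be a topologically mixing, uniformly hyperbolic attractor of a $C^2$ diffeomorphism $T$, defined on an open subset of a Riemannian manifold $M$. Write $E^s\oplus E^u$ for its splitting, $u=\dim E^u\ge1$, and $\mu$ for its Sinai–Ruelle–Bowen (SRB) measure. Distances are written $|x-y|$. By [16] there is a number $d$ such that
$$
\mu(B(x,\rho))=\rho^{\,d+o(1)}\quad(\rho\to0)\qquad\text{for $\mu$-a.e. }x. \tag{1}
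$$
It is both the Hausdorff and the information dimension of $\mu$ [17].

We measure a $C^1$ observable $\varphi$ with bin size $\epsilon$ and offset $\theta$, obtaining the symbols
$$
s_t(x)=\left\lfloor \frac{\varphi(T^tx)-\theta}{\epsilon}\right\rfloor .
$$
Put $\varphi_j=\varphi\circ T^j$. We make two assumptions.

- **(L)** The subspace $E^u_x$ is a Lipschitz function of $x\in\Lambda$.
- **(O)** For some $m$, the delay map $\Phi=(\varphi_0,\dots,\varphi_{m-1})$ is injective on $\Lambda$. It is bi-Lipschitz on a neighbourhood in $\Lambda$ of some point $x_0$, at which no $\varphi_j$, $j<m$, has zero derivative along $E^u$.

Given a record $s_1,\dots,s_N$, choose a word length $L=L(N)$ and a tolerance $r=r(N)$ with
$$
r\to0,\qquad \log(1/r)=o(L),\qquad L=o(\log N).
$$
For example, $L=\lceil\sqrt{\log N}\rceil$ and $r=e^{-\sqrt L}$ will do for every system.

Each position $i$ with $L<i\le N-L+1$ has a *context* $w_i=s_{i-L}\cdots s_{i-1}$ and a *continuation* $v_i=s_i\cdots s_{i+L-1}$. The *dictionary* of a context is $F(w)=\{v_i:w_i=w\}$. A compressor that uses the dictionary of $w'$ after seeing $w$ must send an escape symbol at the rate
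$$
e(w,w')=\frac{\#\{i:w_i=w,\ v_i\notin F(w')\}}{\#\{i:w_i=w\}}.
$$
We say that $w'$ *serves* $w$ if $e(w,w')\le r$. Let $U(w)$ be the fraction of positions whose context serves $w$. Then $\log(1/U(w))$ is the cost of pointing to a suitable dictionary in a randomly ordered table of positions. Our statistic is
$$
\hat D=\operatorname*{median}_i\ \frac{\log U(w_i)}{\log r}.
$$

It will measure the dimension transverse to the unstable manifolds. To add the integer $u$, let $\hat H_k$ be the empirical entropy of words of length $k=\lceil\sqrt{\log(1/\epsilon)}\rceil$, and set
$$
\hat u=\text{the integer nearest to }\frac{\hat H_k}{\log(1/\epsilon)}-\hat D,\qquad \hat d=\hat u+\hat D .
$$
No embedding dimension, delay or model enters these definitions.

**Theorem 1.** *Assume (L) and (O). There is $\epsilon_0>0$ such that, for every fixed $\epsilon<\epsilon_0$, Lebesgue-almost every $\theta$ and $\mu$-almost every initial condition,*
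$$
\hat D\to d-u,\qquad \hat u=u\ \text{ eventually},\qquad \hat d\to d\qquad(N\to\infty).
$$
*In particular, if $d$ is not an integer, $\lfloor\hat d\rfloor+1$ eventually equals the optimal embedding dimension.*

The main content is that the limit is exactly $d$, with $\epsilon_0$ independent of the accuracy required. The next statement describes when the assumptions hold.

**Proposition 1.** *(a) Condition (L) holds if, in some Riemannian metric and for all $x\in\Lambda$,*
$$
\|DT|_{E^s_x}\|\,\|(DT|_{E^s_x})^{-1}\|\,\|(DT|_{E^u_x})^{-1}\|<1. \tag{2}
$$
*This condition is $C^1$-open and always holds on surfaces. (b) Condition (O) holds for a prevalent observable.*

*Proof.* (a) This is the standard bunching argument [18]. For nearby $x,y\in\Lambda$ on one stable manifold, transport $E^u_y$ to $x$. It is the graph of a linear map $E^u_x\to E^s_x$, whose norm we call $\alpha(x,y)$. Since $T$ is $C^2$,
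$$
\alpha(Tx,Ty)\le\|DT|_{E^s_x}\|\,\|(DT|_{E^u_x})^{-1}\|\,\alpha(x,y)+C|x-y|.
$$
Also $|Tx-Ty|\ge(1-o(1))|x-y|/\|(DT|_{E^s_x})^{-1}\|$ as $y\to x$.

So, below some distance $\delta_1$, one iteration sends the ratio $R=\alpha(x,y)/|x-y|$ to at most $\kappa R+C$, with $\kappa<1$. Every pair, iterated backwards, reaches a distance of order $\delta_1$, where $R$ is bounded. Hence $R$ is bounded for all pairs. Along unstable manifolds $E^u$ is Lipschitz because they are uniformly $C^2$. The local product structure combines the two bounds. On a surface, the first two factors in (2) cancel.

(b) Embed $M$ in Euclidean space, take $m=2\dim M+1$, and add to $\varphi$ a polynomial of degree at most $2m$. For an injective Lipschitz map of a compact set of upper box dimension below $m/2$, with finitely many periodic points of each period, $\Phi$ is injective for almost every such polynomial [2]. At a non-periodic $x_0$, the polynomial can prescribe the $m$ differentials $d\varphi_j(x_0)$ freely. Outside a proper algebraic set of polynomials, these span the cotangent space and none vanishes on $E^u$. ∎

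### B. Bin edges as rulers

We use the following standard facts [19]. Here $\lambda\in(0,1)$ is fixed, $\Gamma>1$ is a Lipschitz constant of $T^{\pm1}$ on $\Lambda$, and $C,c$ denote positive constants.

**(H1)** The local manifolds $W^s(x)$ and $W^u(x)$ are uniformly $C^2$ discs, and $W^u(x)\subset\Lambda$. Distances on them shrink like $C\lambda^t$ under $T^t$ and $T^{-t}$ respectively. For nearby $x,y\in\Lambda$, the intersection $[x,y]=W^s(x)\cap W^u(y)$ is one point of $\Lambda$, and this operation commutes with $T$ while the orbits stay close. If they stay close for $-L\le t\le0$, then $|x-[x,y]|\le C\lambda^L$. If they stay close for $0\le t\le L$, then $|y-[x,y]|\le C\lambda^L$.

**(H2)** The attractor is covered by finitely many *boxes*, as small as we wish, each the product under $[\cdot,\cdot]$ of an unstable disc and the part of a stable disc lying in $\Lambda$. For some $\delta>0$, each set $B(x,\delta)\cap\Lambda$ lies in one box, called the box of $x$. A box is a union of unstable *plaques*. On it $\mu=\int\mu_b\,d\nu(b)$, where $\mu_b$ is a probability measure on the plaque $b$ whose density with respect to volume is uniformly bounded above and below.

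**(H3)** Correlations of Lipschitz functions at lag $n$ are at most $C\lambda^n$ times the product of their Lipschitz norms. Every small ball of radius $\rho$ centred in $\Lambda$ has measure at least $c\rho^{C}$.

For $z$ in a box, let $\pi_bz$ be the point of the plaque $b$ on $W^s(z)$. We identify each plaque with the point where it meets the defining stable disc. Then $|a-b|$ denotes the distance between two plaques in coordinates on that disc.

**Lemma 1.** *Let $p\in\Lambda$, $q\in W^s(p)\cap\Lambda$ and $z\in W^u(p)$. In local coordinates,*
$$
[z,q]-z=q-p+o(|q-p|),
$$
*uniformly as $q$ and $z$ approach $p$.*

*Proof.* Take coordinates centred at $p$ and aligned with $E^u_p\oplus E^s_p$. The unstable manifolds of $p$ and $q$ are graphs of functions $g_p,g_q$, whose slopes are given by $E^u$. By (L), the difference $\Delta=g_q-g_p$ satisfies $|D\Delta|\le C|\Delta|$. Gronwall's inequality gives
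$$
|\Delta(\xi)-\Delta(0)|\le C|\xi|\,|\Delta(0)|.
$$
Write $z=(\xi,g_p(\xi))$. The chord from $z$ to $[z,q]$ makes an angle $o(1)$ with $E^s_p$, and both graphs have slope $o(1)$. The chord is therefore $(0,\Delta(\xi))+o(|\Delta(\xi)|)$, which equals $(0,\Delta(0))+o(|\Delta(0)|)$. Comparing with the case $z=p$ proves the claim. ∎

We fix boxes so small that Lemma 1 gives
$$
c|a-b|\le|z-\pi_bz|\le C|a-b|\qquad\text{for all }z\in a. \tag{3}
$$
Let $a$ be the plaque of $x$ in the box of $x$. By (3) and (H2), for small $\rho$,
$$
\mu(B(x,c\rho))\le C\rho^u\,\nu\{b:|a-b|\le\rho\}\le C'\mu(B(x,C\rho)).
$$
With (1), this gives, for $\mu$-almost every $x$,
$$
\nu\{b:|a-b|\le\rho\}=\rho^{\,d-u+o(1)}. \tag{4}
$$

The next lemma shows that a displacement of size $\sigma$ changes a symbol on a set of volume proportional to $\sigma$.

**Lemma 2.** *There is a non-empty open set $V\subset\Lambda$ such that the following holds for all small $\epsilon$ and all $\theta$. Let $p\in V$, $q\in W^s(p)\cap\Lambda$ and $0<\sigma=|p-q|\le\epsilon$. Then there are $j<m$ and a set $S\subset W^u(p)\cap B(p,C\epsilon)$, of volume at least $c\epsilon^{u-1}\sigma$, such that for every $z\in S$ the value $\varphi_j([z,q])$ is at distance at least $c\sigma$ from the bin containing $\varphi_j(z)$.*

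*Proof.* By (O), there are a neighbourhood $V_1$ of $x_0$ in $\Lambda$ and $\kappa\in(0,1)$ such that
$$
\max_j|\varphi_j(y)-\varphi_j(y')|\ge\kappa|y-y'|\qquad(y,y'\in V_1),
$$
and every $\varphi_j$ has derivative of norm at least $\kappa$ along $E^u$ on $V_1$. Let $V$ be a neighbourhood of $x_0$ whose closure lies in $V_1$.

Choose $j$ with $|\varphi_j(q)-\varphi_j(p)|\ge\kappa\sigma$. We treat a positive difference, the other sign being symmetric. In $W^u(p)$, take a coordinate cylinder centred at $p$, of radius $\epsilon$ and length $C\epsilon$, with axis along the gradient of $\varphi_j|_{W^u(p)}$ at $p$. For small $\epsilon$, the axial derivative of $\varphi_j$ in the cylinder is bounded above and is at least $\kappa/2$. If the length constant is large, $\varphi_j$ takes every value within $2\epsilon$ of $\varphi_j(p)$ on each axial segment.

Let $\ell$ be a bin edge within $\epsilon$ of $\varphi_j(p)$. Let $S$ be the part of the cylinder where $\ell-\kappa\sigma/4<\varphi_j<\ell$. Fubini's theorem gives the volume bound.

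By Lemma 1 and continuity of $d\varphi_j$, we have $\varphi_j([z,q])-\varphi_j(z)\ge\kappa\sigma/2$ throughout the cylinder when $\epsilon$ is small. For $z\in S$ this gives $\varphi_j([z,q])>\ell+\kappa\sigma/4$, whereas the bin of $\varphi_j(z)$ ends at $\ell$. ∎

Since $\Phi$ is injective on a compact set, there is $\omega=\omega(\epsilon)\to0$ with the following property. If $x,y\in\Lambda$ have the same symbols at times $t_1,\dots,t_2$, at least $m$ in number, then
$$
|T^tx-T^ty|\le\omega\qquad(t_1\le t\le t_2+1). \tag{5}
$$

### C. Word frequencies

Let $H_k$ be the entropy under $\mu$ of words of length $k=\lceil\sqrt{\log(1/\epsilon)}\rceil$.

**Lemma 3.** *As $\epsilon\to0$, $H_k/\log(1/\epsilon)\to d$ uniformly in $\theta$.*

*Proof.* For almost every $x$ there is $n\ge0$ with $T^nx\in V$. Take $\epsilon$ small, so that $k\ge n+m$. If $y$ has the same symbols as $x$ at times $0,\dots,k-1$, then $T^ny\in V_1$ by (5). Hence $|x-y|\le\Gamma^n\epsilon/\kappa$. Equation (1) and Fatou's lemma now give the lower bound.

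For the upper bound, put $\rho=c\epsilon\Gamma^{-k}=\epsilon^{1+o(1)}$. Since $d$ is the information dimension, some partition of diameter at most $\rho$ has entropy $(d+o(1))\log(1/\rho)$. On each of its cells, each of the $k$ symbols takes at most two values. Thus $H_k\le(d+o(1))\log(1/\epsilon)+k\log2$. ∎

We now choose $\epsilon_0$. For $\epsilon<\epsilon_0$ we require that Lemma 2 holds, that $3\omega<\delta$, that $\omega$-close orbits are close in the sense of (H1), and that
$$
\left|H_k/\log(1/\epsilon)-d\right|<1/3. \tag{6}
$$
Fix such an $\epsilon$, and let $A\ge2$ bound the number of symbols.

Let $\beta(z)$ be the distance from $\varphi(z)$ to the nearest bin edge. The distribution of $\varphi$ modulo $\epsilon$ has a finite derivative at Lebesgue-almost every point. So, for almost every $\theta$, there is a constant with
$$
\mu\{\beta\le s\}\le Cs\qquad\text{for all }s>0. \tag{7}
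$$
Fix such a $\theta$. Constants may now depend on $\epsilon$ and $\theta$.

**Lemma 4.** *For $\mu$-almost every initial condition and all large $N$, the empirical and true distributions of words of length $2L$ differ by at most $N^{-1/6}$ in $\ell^1$.*

*Proof.* Let $Z$ be the set of points carrying a given word. The function $\max(0,1-\operatorname{dist}(\cdot,Z)/s)$ has Lipschitz constant $1/s$. It differs from $\mathbf 1_Z$ only where one of the $2L$ measurements lies within $C^Ls$ of an edge. By (7), this set has measure at most $C^Ls$, after enlarging $C$.

By (H3), the autocovariance of $\mathbf 1_Z$ at lag $n$ is at most $C^Ls+Cs^{-2}\lambda^n$. Taking $s=\lambda^{n/3}$ and summing over lags, the frequency of the word over $j^2$ positions has variance at most $C^L/j^2$.

Apply Chebyshev's inequality to all words of the lengths $2L(N)$ with $j^2\le N<(j+1)^2$. There are $j^{o(1)}$ such words, and $C^L=j^{o(1)}$. The probability that some frequency is wrong by more than $j^{-2/5}$ is therefore at most $j^{-6/5+o(1)}$, which is summable. Between consecutive squares, frequencies change by $O(N^{-1/2})$. The Borel–Cantelli lemma and a sum over the $A^{2L}=N^{o(1)}$ words finish the proof. ∎

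### D. Proof of Theorem 1

Fix a record that satisfies Lemma 4 and has $\hat H_k\to H_k$. Almost every record does.

For $z\in\Lambda$, write $w(z)=s_{-L}(z)\cdots s_{-1}(z)$ and $v(z)=s_0(z)\cdots s_{L-1}(z)$, and put $Z_w=\{z:w(z)=w\}$. Keeping the empirical dictionaries, define
$$
e^*(w,w')=\frac{\mu\{z\in Z_w:v(z)\notin F(w')\}}{\mu(Z_w)},\qquad
U^*(w)=\sum_{w'\text{ serves }w}\mu(Z_{w'}).
$$
If $\mu(Z_w)\ge A^{-2L}$, Lemma 4 shows that $w$ occurs in the record and that
$$
|e-e^*|\le2A^{2L}N^{-1/6}=o(r),\qquad |U-U^*|\le N^{-1/6}. \tag{8}
$$
Note that $N^{-1/6}$ and $\lambda^L$ are eventually smaller than any fixed power of $r$.

**Discarding exceptional contexts.** For an integer $\tau$, call a plaque *good* if $\beta(T^{-t}z)\ge\lambda^t$ for all its points $z$ and all $t>\tau$. Plaques are connected, so the symbols at times before $-\tau$ are constant on a good plaque. By (H1), if $C_1$ is large, every plaque meeting
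$$
G=\{z:\beta(T^{-t}z)\ge C_1\lambda^t\text{ for all }t>\tau\}
$$
is good. By (7), we can fix $\tau$ so large that $\mu(\Lambda\setminus G)\le1/10$.

Put $\rho=r/\log(1/r)$. By (H1) and (3), there is $C_2$ such that, whenever $z\in a'$ and $|a'-b|\le2\rho$,
$$
|\varphi(T^tz)-\varphi(T^t\pi_bz)|\le C_2\,\rho\lambda^{|t|}\qquad(t\ge-\tau). \tag{9}
$$
Let $E$ be the set of $z$ with $\beta(T^tz)\le(C_2+1)\rho\lambda^{|t|}$ for some $t\ge-\tau$. By (7), $\mu(E)=O(\rho)=o(r)$.

Call a context $w$ *regular* if
$$
\mu(Z_w)\ge A^{-2L},\qquad \mu(G\mid Z_w)\ge\tfrac12,\qquad \mu(E\mid Z_w)\le r/2.
$$
By Markov's inequality, irregular contexts have total probability at most $1/5+o(1)$.

**Lemma 5.** *For almost every $x\in G$, with plaque $a$, there are $c_x,C_x>0$ such that, for all large $N$ for which $w=w(x)$ is regular,*
$$
c_x\,\nu\{b\text{ good}:|a-b|\le\rho\}\ \le\ U^*(w)\ \le\ \nu\{b:|a-b|\le C_xr\}.
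$$

*Proof.* Almost surely no measurement of $x$ lies on an edge. Choose $\delta_x<\delta$ such that $s_{-\tau},\dots,s_{-1}$ are constant on $B_x=B(x,\delta_x)\cap\Lambda$. By (5), (H1) and (3), the set $Z_w$ lies in the box of $x$, on plaques within $C\lambda^L=o(\rho)$ of $a$.

*Nearby contexts serve $w$.* Let $y\in B_x$ lie on a good plaque $b$ with $|a-b|\le\rho$. Take $z\in Z_w\setminus E$ and put $z'=\pi_bz$.

- For $t\ge-\tau$, (9) shows that $z'$ has the same symbol as $z$ and that $\beta(T^tz')\ge\rho\lambda^{|t|}$. For $-\tau\le t<0$, this is also the symbol of $x$, and hence of $y$.
- For $t<-\tau$, since $b$ is good, $z'$ has the same symbol as $y$ and $\beta(T^tz')\ge\lambda^{|t|}$.

Thus $z'$ carries the word $w(y)v(z)$, with all $2L$ measurements at least $\rho\lambda^L$ from the edges. The same word is carried by a ball of radius $c\rho\lambda^L\Gamma^{-L}$ around $z'$. By (H3), its probability is at least $e^{-CL}=N^{-o(1)}$. By Lemma 4 it occurs in the record, so $v(z)\in F(w(y))$.

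It follows that $e^*(w,w(y))\le\mu(E\mid Z_w)\le r/2$. By (8), $w(y)$ serves $w$. Every such plaque has $\mu_b(B_x)\ge c_x$, which proves the first inequality.

*Only nearby contexts serve $w$.* Suppose that $w'$ serves $w$. Some continuation then follows both contexts. By (5), $Z_w$ and $Z_{w'}$ contain points within $\omega$ of each other, and each has diameter at most $\omega$. So $Z_{w'}$ lies in the box of $x$.

Let $b$ be any plaque meeting $Z_{w'}$, and put $\sigma=|a-b|$. We must show that $\sigma\le C_xr$, so we may assume $\sigma\ge r$.

By ergodicity, we can choose $n$, depending only on $x$, with the following properties:

- $T^nx\in V$;
- $T^n$ shrinks each stable fibre of the box to diameter at most $\epsilon$;
- $T^{-n}$ shrinks each local unstable manifold to diameter less than $\delta_x/2$.

Let $a'$ be a plaque with $\mu_{a'}(Z_w\cap G)>0$. It is good, so all its points have the symbols of $w$ at times $-L,\dots,-\tau-1$. Therefore $a'\cap B_x\subset Z_w$.

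Put $p=T^n\pi_{a'}x$ and $q=T^n\pi_bx$. Since $|a-a'|\le C\lambda^L=o(r)$, for large $N$ we have $p\in V$ and $c_x\sigma\le|p-q|\le\epsilon$. Lemma 2 provides an index $j$ and a set $S$. By the choice of $n$ and (H2),
$$
T^{-n}S\subset a'\cap B_x\subset Z_w,\qquad \mu_{a'}(T^{-n}S)\ge c_x\sigma .
$$

We claim that $v(z)\notin F(w')$ for every $z\in T^{-n}S$. Otherwise some $y'\in Z_{w'}$ has $v(y')=v(z)$. By (5) and (H1), $y'$ is within $C\lambda^L$ of $[z,y']$, and its plaque is within $C\lambda^L$ of $b$. By (3),
$$
|y'-\pi_bz|\le C\lambda^L.
$$
The orbits of $z$ and $\pi_bx$ stay close up to time $n$, so $T^n\pi_bz=[T^nz,q]$. Hence
$$
\left|\varphi(T^{n+j}y')-\varphi_j([T^nz,q])\right|\le C\Gamma^{n+m}\lambda^L=o(r).
$$
By Lemma 2, the value $\varphi_j([T^nz,q])$ is at least $c_x\sigma\ge c_xr$ from the bin of $\varphi(T^{n+j}z)$. Thus $s_{n+j}(y')\ne s_{n+j}(z)$. Since $n+j<L$ for large $N$, this contradicts $v(y')=v(z)$ and proves the claim.

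Integrating over the plaques $a'$, and using (8) and regularity, we obtain
$$
2r\ \ge\ e^*(w,w')\ \ge\ c_x\sigma\,\mu(G\mid Z_w)\ \ge\ c_x\sigma/2 .
$$
All thresholds on $N$ were independent of $w'$, $b$ and $a'$. The second inequality follows. ∎

**End of the proof.** The measure $\nu$ lives on a Euclidean disc. By the Besicovitch density theorem, the good plaques have $\nu$-density one at almost every good plaque. By (4), both sides in Lemma 5 are therefore $r^{\,d-u+o(1)}$. By (8), so is $U(w)$.

Fix $\eta>0$. By dominated convergence, the set of $x\in G$ with regular context and
$$
\left|\frac{\log U(w(x))}{\log r}-(d-u)\right|>\eta
$$
has measure tending to zero. The points outside $G$ or with irregular context have measure at most $3/10+o(1)$. By Lemma 4, more than half of the positions eventually give a value within $\eta$ of $d-u$. Hence $\hat D\to d-u$.

Finally, $\hat H_k\to H_k$ and (6) show that $\hat H_k/\log(1/\epsilon)-\hat D$ is eventually within $1/2$ of $u$. ∎

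On a surface, the same record also gives both Lyapunov exponents. The symbols generate by (5) and (H1), so Lemma 4 implies that $\hat h=\hat H_L/L$ converges to the Kolmogorov–Sinai entropy $h$. Pesin's formula $\chi^u=h$ and Young's formula $d=h(1/\chi^u+1/|\chi^s|)$ [17] then give $\hat h\to\chi^u$ and $-\hat h/\hat D\to\chi^s$.

## III. Unidirectionally coupled systems

Consider a driver $f$ and a response $g$, with joint dynamics $T(x,y)=(f(x),g(x,y))$. We use the classification adopted in [9], with the information dimension as the notion of dimension. The response is *synchronized* when all its conditional Lyapunov exponents are negative [20]. Synchronization is *weak* if the global dimension $d_G$ exceeds the driver's dimension $d_D$, and *strong* if they are equal [21].

Suppose that $f$ and $T$ have attractors $\Lambda_D$ and $\Lambda_G$ as in Section II, both satisfying (L), and that $\Lambda_G$ projects into $\Lambda_D$. We record one binned observable of the driver and one of the joint system, each satisfying (O).

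**Theorem 2.** *For all sufficiently small fixed bin sizes, almost all offsets and $\mu_G$-almost every initial condition, the following hold.*

1. *The difference $\hat u_G-\hat u_D$ eventually equals the number of positive conditional Lyapunov exponents. It is eventually zero exactly when the response is synchronized.*
2. *In the synchronized case, $\hat D_G-\hat D_D\to d_G-d_D$. This limit is positive for weak synchronization and zero for strong synchronization.*

*Proof.* An SRB measure describes the time averages of Lebesgue-almost every point in the basin of its attractor [19]. Hence $\mu_G$ projects to $\mu_D$, and Theorem 1 applies to both records.

The derivative of $T$ is block triangular. The Lyapunov spectrum of $\mu_G$ therefore consists of the spectrum of $\mu_D$ together with the conditional exponents. None of them is zero, by hyperbolicity. So $u_G-u_D$ counts the positive conditional exponents, and both statements follow from Theorem 1. ∎

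### A. Heterogeneous systems

As an exactly solvable example, let a solenoid drive a linear filter, with $\psi$ an angle and $z,\zeta\in\mathbb C$:
$$
\psi\mapsto8\psi,\qquad z\mapsto\tfrac1{10}z+e^{i\psi},\qquad \zeta\mapsto\gamma\zeta+e^{i\psi},\qquad \tfrac1{80}<\gamma\le\tfrac14 .
$$
The two contraction rates differ by a factor less than 8, so (2) holds. It continues to hold under small nonlinear perturbations. The conditional exponents equal $\log\gamma<0$.

On the attractor, $\zeta=\sum_{n\ge1}\gamma^{n-1}e^{i\psi_{-n}}$, where $\psi_{-n}$ are the past angles. Suppose that two pasts with the same present angle first differ $n$ steps back. Their values of $\zeta$ then differ by an amount between
$$
\left(2\sin\frac\pi8-\frac{2\gamma}{1-\gamma}\right)\gamma^{n-1}\qquad\text{and}\qquad\frac{2}{1-\gamma}\,\gamma^{n-1},
$$
and the first coefficient is positive. The same holds for $z$, with $1/10$ in place of $\gamma$. Each past of length $n$ has probability $8^{-n}$, so (4) gives
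$$
d_D=1+\frac{\log8}{\log10},\qquad d_G=1+\frac{\log 8}{\log\bigl(1/\max(\gamma,1/10)\bigr)}.
$$

| Response contraction | Synchronization | Entropy rate | Optimal embedding dimension | $\lim(\hat D_G-\hat D_D)$ |
|---|---|---|---|---|
| $1/80<\gamma\le1/10$ | strong | $\log8$ | 2 | $0$ |
| $1/10<\gamma<1/8$ | weak | $\log8$ | 2 | positive |
| $1/8<\gamma\le1/4$ | weak | $\log8$ | 3 | positive |

The entropy rate sees no transition, and the integer embedding dimension misses the onset of weak synchronization. The limit of the escape statistic locates it exactly at $\gamma=1/10$.

The example also shows that some assumption on the measurement is necessary. The octant of $\psi$ defines a generating partition, but its symbols are independent and uniform for every $\gamma$. They carry no information about $d_G$.

Theorem 2 also covers a scalar response $y\mapsto\gamma y+g(x)$, with $g$ of class $C^2$, driven by a linear hyperbolic map of the two-torus. This is the model of [22]. If the eigenvalues of the driver have moduli $\varrho^{\pm1}$ with $\varrho>1$, rescaling $y$ shows that (2) holds whenever $\varrho^{-2}<\gamma<1$. This range includes every contraction weaker than the driver's.

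### B. Identical systems

Suppose that $g(x,x)=f(x)$ and that the diagonal is uniformly attracting over $\Lambda_D$. Then $\Lambda_G=\{(x,x):x\in\Lambda_D\}$ is a smooth copy of $\Lambda_D$. It inherits (L) from the driver, however fast the response contracts.

An observable satisfying (O) for the driver also satisfies (O) for the joint system when it is applied to the response alone. Theorem 2 gives $\hat u_G=\hat u_D$ eventually and $\hat D_G-\hat D_D\to0$. Identical synchronization is thus classified as strong from one binned series of each subsystem.

## IV. Conclusion

We have proved that a compression statistic of one binned time series can recover the information dimension of an attractor exactly, without refining the bins. The same statistic gives the optimal embedding dimension when $d$ is not an integer, counts the unstable directions, and distinguishes weak from strong synchronization. This provides a consistent form of the programme proposed in [9]. The geometric information lies in the differences between dictionaries, whereas the entropy rate alone does not determine it.

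The result has definite limits. It concerns noise-free records in the limit of large length, and it makes no claim about the short sequences studied in [9]. The threshold $\epsilon_0$ depends on the system and the observable. The proof uses uniform hyperbolicity and a Lipschitz unstable direction, so it does not cover sampled flows or the classical Hénon attractor. Extending it to those systems, and finding the record length needed in practice, remain open.
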